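# A short proof of the Robert–Vargas theorem on Gaussian multiplicative chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robert and Vargas proved that the random measures built from a mollified logarithmic covariance converge in law, and that the limit does not depend on the mollifier. We give a short proof of the full theorem. An elementary anti-concentration bound shows that Kahane's convexity inequality, for the function $e^{-u}$, survives a bounded error in the covariance wherever the covariance is large. Laplace transforms are therefore almost monotone in the mollification scale, which gives existence and uniqueness of the limit together. The proof uses no martingale, truncation or uniform integrability, and does not distinguish the subcritical, critical and supercritical regimes. The same inequality also gives convergence in probability.

## 1. Introduction

### The theorem

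Let $f$ be a positive definite function on $\mathbb R^d$, in the sense of distributions, of the form
$$
f(x)=\ell(|x|)+g(x),\qquad \ell(r)=\lambda^2\ln^+\frac Rr ,
$$
where $g$ is bounded and continuous. A *mollifier* is a measurable function $\theta:\mathbb R^d\to\mathbb R$ such that, for some $A,\gamma>0$,
$$
\int\theta=1,\qquad |\theta(v)|\le w(v):=A(1+|v|)^{-d-\gamma}. \tag{1}
$$
It may change sign. Put $\theta^\varepsilon=\varepsilon^{-d}\theta(\cdot/\varepsilon)$ and $f_\varepsilon=\theta^\varepsilon*f$.

The function $f_\varepsilon$ is continuous, since $f\in L^1+L^\infty$ and $\theta\in L^1\cap L^\infty$. If $\theta$ is positive definite, so is $f_\varepsilon$. In that case let $X_\varepsilon$ be a measurable centered Gaussian field with covariance $f_\varepsilon(x-y)$, and set
$$
m_\varepsilon(dx)=e^{X_\varepsilon(x)-\frac12\mathbb E X_\varepsilon(x)^2}\,dx .
$$
Radon measures carry their usual weak topology, defined by the test functions in $C_c(\mathbb R^d)$.

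**Theorem 1.** *For every continuous positive definite mollifier $\theta$, the measures $m_\varepsilon$ converge in law as $\varepsilon\to0$ to a random Radon measure $m$. The law of $m$ does not depend on $\theta$.*

This is Theorem 2.1 of Robert and Vargas [10], except that they assume $\lambda^2\ne2d$ and we do not.

### Earlier proofs

Kahane [6] constructed the chaos as a martingale limit for kernels of $\sigma$-positive type. He proved uniqueness with his convexity inequality, which applies because his approximating kernels increase to their limit. The kernels $f_\varepsilon$ need not do so. This difficulty has been handled in several ways.

* **Robert and Vargas [10]** construct a martingale for one special mollifier, then compare two mollifiers by Gaussian interpolation. They control the error near the diagonal using estimates on maxima of Gaussian variables, Slepian's inequality, and tail bounds for suprema of Gaussian processes.
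* **Shamov [11]** proves convergence in probability for very general subcritical fields, through a theory of randomized shifts. Uniform integrability is a hypothesis that must be checked separately.
* **Junnila and Saksman [5]** compare two sequences of covariances whose difference is bounded and tends to zero off the diagonal. They assume that one of the two sequences of measures converges to a non-atomic limit.
* **Berestycki [2]** gave the standard elementary proof, and the simplest one I know of; see also [1, 3, 8]. It treats $\lambda^2<2d$ and nonnegative, compactly supported mollifications of the field, and gives convergence in probability and in $L^1$. One removes the points that are too thick at some scale and shows that little mass is lost. Two-point estimates then show that the remainder is bounded and Cauchy in $L^2$. Finally, the limit is identified with a Karhunen–Loève martingale.

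### What is new

The new ingredient is Proposition 3, a one-sided comparison inequality with an explicit error term. I have not found it in the literature. Given the routine asymptotics of $f_\varepsilon$, one application of it proves Theorem 1.

The proofs above must show, or assume, that mass does not concentrate on small sets. We avoid this step. If one interpolates Laplace transforms, the mass $U$ of a small ball enters the error only through $Ue^{-U}$. Because the covariance on the ball is large, $\ln U$ is spread out, so $U$ is most likely either very small or very large. In both cases $Ue^{-U}$ is small, and we never need to know which case occurs.

The other ingredients are borrowed. The interpolation formula and the order of limits come from Kahane's uniqueness proof [6]; see also [9, §2.1]. Separating the error near the diagonal from the rest is as in [10, 5]. Bounding a density by conditioning on all but one Gaussian direction is a classical device [4].

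Section 2 contains the whole proof. Section 3 is not needed for Theorem 1. It shows that the method also gives convergence in probability and in $L^1$, and non-degeneracy, with little extra work. We do not treat the renormalized critical chaos covered by [5].

### Standard facts used

In (F1) and (F2), $(G,Z_1,\dots,Z_n)$ is a centered Gaussian vector.

**(F1)** If $F$ is $C^1$, and $F$ and $\nabla F$ grow at most exponentially, then $\mathbb E[GF(Z)]=\sum_j\mathbb E[GZ_j]\,\mathbb E[\partial_jF(Z)]$.

**(F2)** Under the probability $e^{G-\frac12\mathbb EG^2}d\mathbb P$, the vector $Z$ is Gaussian with unchanged covariance and with mean $(\mathbb E[GZ_j])_j$.

**(F3)** A family of random Radon measures whose expected masses are uniformly bounded on each compact set is relatively compact in law. The law of a random measure $m$ is determined by the numbers $\mathbb Ee^{-m(\varphi)}$ for $0\le\varphi\in C_c$. See [7].

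## 2. Proof of Theorem 1

### Anti-concentration

**Lemma 2.** *Let $(Z_j)$ be a finite Gaussian vector, with any mean, such that $\operatorname{Cov}(Z_j,Z_k)\ge L>0$ for all $j,k$. Let $U=\sum_jc_je^{Z_j}$ with constants $c_j\ge0$. Then*
$$
\mathbb E[Ue^{-U}]\le 1/\sqrt L .
$$

*Proof.* Absorb the means into the $c_j$. Let $V$ be the element of least $L^2(\mathbb P)$ norm in the convex hull of the $Z_j$. Since $V$ is a convex combination, $\|V\|_2^2\ge L$. By minimality, $\mathbb E[V(Z_j-V)]\ge0$ for every $j$. Hence the standard Gaussian variable $\xi=V/\|V\|_2$ satisfies
$$
h_j:=\mathbb E[\xi Z_j]\ge\|V\|_2\ge\sqrt L .
$$
The vector $Y=(Z_j-h_j\xi)_j$ is independent of $\xi$. We have $U=u(\xi)$, where the function $u(s)=\sum_jc_je^{Y_j+h_js}$ satisfies $u'\ge\sqrt L\,u\ge 0$. The density of $\xi$ is at most $1$, so
$$
\mathbb E[Ue^{-U}\mid Y]\le\int_{\mathbb R}ue^{-u}\,ds\le\frac1{\sqrt L}\int_{\mathbb R}u'e^{-u}\,ds\le\frac1{\sqrt L}.\qquad\blacksquare
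$$

### The comparison inequality

Let $\sigma$ be a finite measure on a compact metric space $T$. Let $X$ and $\tilde X$ be measurable centered Gaussian fields on $T$ with continuous covariances $K$ and $\tilde K$. Put
$$
M=\int_Te^{X(x)-\frac12K(x,x)}\,\sigma(dx),
$$
and define $\tilde M$ likewise.

**Proposition 3.** *Let $\eta,C\ge0$ and $L>0$. Suppose that for each $x\in T$ there is a set $B_x\subset T$, possibly empty, such that*

* *(i) $K(x,y)\le\tilde K(x,y)+\eta+C\,\mathbf 1_{B_x}(y)$ for all $y\in T$;*
* *(ii) $K\ge L$ and $\tilde K\ge L$ on $B_x\times B_x$.*

*Then*
$$
\mathbb Ee^{-M}\le\mathbb Ee^{-\tilde M}+\sigma(T)\Big(\eta+\frac C{\sqrt L}\Big).
$$

*Proof.* The map $x\mapsto e^{X(x)-\frac12K(x,x)}$ is uniformly continuous into $L^2(\mathbb P)$. So $M$ is the $L^2$ limit of its Riemann sums, and the same holds for $\tilde M$. We may therefore assume that $\sigma=\sum_ip_i\delta_{x_i}$ is a finite sum.

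Take $X$ and $\tilde X$ independent. For $0\le t\le1$ put
$$
Z_i=\sqrt t\,X(x_i)+\sqrt{1-t}\,\tilde X(x_i),\qquad W_i=p_ie^{Z_i-\frac12\mathbb EZ_i^2},\qquad S=\sum_iW_i .
$$
The function $\Phi(t)=\mathbb Ee^{-S}$ is continuous on $[0,1]$, with $\Phi(0)=\mathbb Ee^{-\tilde M}$ and $\Phi(1)=\mathbb Ee^{-M}$.

Write $\Delta_{ij}=(K-\tilde K)(x_i,x_j)$ and $\dot Z_i=dZ_i/dt$. For $0<t<1$ we have $\mathbb E[\dot Z_iZ_j]=\frac12\Delta_{ij}$, so (F1) gives
$$
\Phi'(t)=-\sum_i\mathbb E\big[(\dot Z_i-\tfrac12\Delta_{ii})W_ie^{-S}\big]=\frac12\sum_{i,j}\Delta_{ij}\,\mathbb E[W_iW_je^{-S}]. \tag{2}
$$
Let $U_i$ be the sum of the $W_j$ over those $j$ with $x_j\in B_{x_i}$. By (i), and since $U_i\le S$,
$$
\sum_j\Delta_{ij}W_je^{-S}\le\eta Se^{-S}+CU_ie^{-S}\le\eta+CU_ie^{-U_i}. \tag{3}
$$
By (F2), weighting $\mathbb P$ by $e^{Z_i-\frac12\mathbb EZ_i^2}$ leaves $Z$ Gaussian with covariance $tK+(1-t)\tilde K$. By (ii), this covariance is at least $L$ on $B_{x_i}\times B_{x_i}$. Lemma 2 therefore gives
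$$
\mathbb E[W_i\,U_ie^{-U_i}]\le p_i/\sqrt L .
$$
Together with (2) and (3), this yields $\Phi'(t)\le\frac12\sum_ip_i\,(\eta+C/\sqrt L)$. Integrate over $t$. $\blacksquare$

### The mollified kernel

**Lemma 4.** *For every mollifier $\theta$:*

* *(a) there is a constant $C_0$ such that $|f_\varepsilon(x)-\ell(|x|+\varepsilon)|\le C_0$ for all $x\in\mathbb R^d$ and $\varepsilon>0$;*
* *(b) $f_\varepsilon\to f$ uniformly on compact subsets of $\mathbb R^d\setminus\{0\}$.*

*Both statements hold uniformly over all mollifiers with given $A$ and $\gamma$.*

*Proof.* Since $\int\theta=1$ and $|\ell(a)-\ell(b)|\le\lambda^2|\ln(a/b)|$,
$$
|f_\varepsilon(x)-\ell(|x|+\varepsilon)-g(x)|\le\lambda^2J(x/\varepsilon)+\int w(v)\,|g(x-\varepsilon v)-g(x)|\,dv, \tag{4}
$$
where
$$
J(z)=\int w(v)\,\Big|\ln\frac{|z-v|}{1+|z|}\Big|\,dv .
$$
The last term in (4) is bounded. By dominated convergence it tends to $0$ locally uniformly in $x$. So it suffices to show that $J$ is bounded and tends to $0$ at infinity. We split the integral in two.

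Where $|z-v|\ge1$, the ratio $|z-v|/(1+|z|)$ lies between $(2+|v|)^{-1}$ and $2+|v|$. For fixed $v$ it tends to $1$ as $|z|\to\infty$. Dominated convergence applies, with the integrable majorant $w(v)\ln(2+|v|)$.

Where $|z-v|<1$, we have $w(v)\le2^{d+\gamma}w(z)$. The logarithm is locally integrable, so this part is at most a constant times $w(z)\,(1+\ln(1+|z|))$. This is bounded and tends to $0$. $\blacksquare$

### Conclusion

Let $\theta$ and $\tilde\theta$ be two mollifiers as in Theorem 1, and let $C_0$ be a constant valid for both in Lemma 4. Fix $0\le\varphi\in C_c(\mathbb R^d)$, and put
$$
T=\operatorname{supp}\varphi,\qquad \sigma=\varphi\,dx,\qquad \Lambda(\varepsilon)=\mathbb Ee^{-m_\varepsilon(\varphi)},\qquad\tilde\Lambda(\varepsilon)=\mathbb Ee^{-\tilde m_\varepsilon(\varphi)} .
$$
Fix $\eta,L>0$. If $\lambda\neq0$, choose $\delta>0$ with $\ell(3\delta)\ge L+C_0$, and let $B_x=\{y\in T:|y-x|<\delta\}$. Recall that $\ell$ is nonincreasing. For all sufficiently small $\varepsilon\le\delta$ and all $\varepsilon'\le\varepsilon$, we have:

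* $f_\varepsilon(x)\le\tilde f_{\varepsilon'}(x)+2C_0$ for all $x$, by (a);
* $f_\varepsilon(x)\le\tilde f_{\varepsilon'}(x)+\eta$ for $\delta\le|x|\le\operatorname{diam}T$, by (b);
* $f_\varepsilon(x)\ge L$ and $\tilde f_{\varepsilon'}(x)\ge L$ for $|x|\le2\delta$, by (a).

These are the hypotheses of Proposition 3, with $C=2C_0$. (If $\lambda=0$, the hypotheses hold with $B_x=\emptyset$, by (4).) Hence
$$
\Lambda(\varepsilon)\le\tilde\Lambda(\varepsilon')+\sigma(T)\Big(\eta+\frac{2C_0}{\sqrt L}\Big). \tag{5}
$$
Let $\varepsilon'\to0$, then $\varepsilon\to0$, and finally $\eta\to0$ and $L\to\infty$. We obtain
$$
\limsup_{\varepsilon\to0}\Lambda(\varepsilon)\le\liminf_{\varepsilon\to0}\tilde\Lambda(\varepsilon).
$$
Taking $\tilde\theta=\theta$ shows that $\Lambda(\varepsilon)$ converges. Exchanging $\theta$ and $\tilde\theta$ shows that its limit does not depend on $\theta$.

Since $\mathbb E\,m_\varepsilon$ is Lebesgue measure, (F3) shows that the family $(m_\varepsilon)$ is relatively compact in law. All its limit points as $\varepsilon\to0$, for all $\theta$, have the same Laplace functional, and hence the same law. This proves Theorem 1. $\blacksquare$

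**Remark.** The proof is unchanged if $dx$ is replaced, in the definition of $m_\varepsilon$, by any Radon measure on $\mathbb R^d$.

## 3. Two complements

Results of the following two kinds are known [2, 6, 10, 11]. We include them to show that the shorter proof does not lose the stronger conclusions of the earlier ones.

### Convergence in probability

Let $X$ be the centered Gaussian process indexed by $L^1\cap L^\infty(\mathbb R^d)$ with covariance
$$
\mathbb E[X(u)X(v)]=\iint f(x-y)\,u(x)\,v(y)\,dx\,dy .
$$
Let $\rho$ be any mollifier, not necessarily positive definite. Define $m^\rho_\varepsilon$ as before, using a measurable version of the field
$$
X^\rho_\varepsilon(x)=X\big(\rho^\varepsilon(x-\cdot)\big).
$$
This realizes on one probability space the measures of Theorem 1 for $\theta=\rho*\check\rho$, where $\check\rho(v)=\rho(-v)$.

**Theorem 5.** *For every $\varphi\in C_c(\mathbb R^d)$, the variables $m^\rho_\varepsilon(\varphi)$ converge in probability as $\varepsilon\to0$. The limit does not depend on $\rho$.*

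*Proof.* We run the previous argument on two copies of $T$. Assume $\varphi\ge0$, and let $\rho,\tau$ be two mollifiers satisfying (1) with the same $w$.

For $0<s\le1$,
$$
\mathbb E[X^\rho_\varepsilon(x)X^\tau_{s\varepsilon}(y)]=(\vartheta^\varepsilon*f)(x-y),\qquad \vartheta=\rho*\check\tau^{\,s}.
$$
Here $\int\vartheta=1$ and $|\vartheta|\le w*w^s\le A\|w\|_1$, where $w^s=s^{-d}w(\cdot/s)$. Both $w(u)$ and $w^s(u)$ are at most $A|u|^{-d-\gamma}$. In the integral defining $(w*w^s)(v)$, one of the two arguments has norm at least $|v|/2$. Therefore
$$
|\vartheta(v)|\le2A\|w\|_1\,(|v|/2)^{-d-\gamma}.
$$
So $\vartheta$ satisfies (1) with constants independent of $s$.

Now take any sequences $\varepsilon_n\to0$ and $\rho_n\in\{\rho,\tau\}$. Write
$$
Y_n=X^{\rho_n}_{\varepsilon_n},\qquad M_n=m^{\rho_n}_{\varepsilon_n}(\varphi),\qquad a(n,k)=\mathbb Ee^{-M_n-M_k}.
$$
By Lemma 4, the covariance $\mathbb E[Y_n(x)Y_k(y)]$ differs from $\ell(|x-y|+\max(\varepsilon_n,\varepsilon_k))$ by at most a fixed constant $C_0$. As $n,k\to\infty$, it tends to $f(x-y)$ locally uniformly off the diagonal, and also on the diagonal if $\lambda=0$.

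Take $T,\sigma,\eta,L,B_x$ as in the derivation of (5). View $(Y_n,Y_k)$ as one Gaussian field on $T\times\{1,2\}$, with the measure $\sigma$ on each copy. The corresponding total mass is $M_n+M_k$. Compare this field with $(Y_{n'},Y_{k'})$ by Proposition 3, using the sets $B_x\times\{1,2\}$. The three bounds preceding (5) hold whenever $n,k$ are large and $\max(\varepsilon_{n'},\varepsilon_{k'})\le\min(\varepsilon_n,\varepsilon_k)$. In that case
$$
a(n,k)\le a(n',k')+2\sigma(T)\Big(\eta+\frac{2C_0}{\sqrt L}\Big).
$$
As before, $\limsup a\le\liminf a$, so $a(n,k)$ converges as $n,k\to\infty$. Consequently
$$
\mathbb E\big[(e^{-M_n}-e^{-M_k})^2\big]=a(n,n)-2a(n,k)+a(k,k)\longrightarrow0 .
$$
Thus $M_n$ converges in probability in $[0,\infty]$. The limit is almost surely finite by Fatou's lemma. Interlacing two sequences $(\varepsilon_n,\rho_n)$ shows that the limit does not depend on the sequence. $\blacksquare$

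### The phase transition

The threshold $2d$ is needed only to decide whether the limit vanishes. The following argument is of a standard kind, combining Kahane's inequality with the rooted measure; compare [1, 6, 10].

**Proposition 6.** *If $\lambda^2>2d$, then $m=0$. If $\lambda^2<2d$, then $\mathbb E\,m$ is Lebesgue measure, and the convergence in Theorem 5 holds in $L^1$.*

*Proof.* Fix $0<s<1$. Below, $c$ denotes constants independent of $\varepsilon$ and $r$. Let $D_r$ be a closed ball of radius $r\ge\varepsilon$. By Lemma 4(a), the covariance of $X_\varepsilon$ on $D_r\times D_r$ is at least $L_r:=\ell(3r)-C_0$. We claim that
$$
\mathbb E[m_\varepsilon(D_r)^s]\le|D_r|^se^{-s(1-s)L_r/2}\le c\,r^{sd+s(1-s)\lambda^2/2}. \tag{6}
$$
The second inequality follows from the definition of $\ell$. If $L_r\le0$, the first follows from Jensen's inequality.

If $L_r>0$, put $N=|D_r|\,e^{\sqrt{L_r}\,\xi-L_r/2}$ with $\xi$ standard Gaussian. Apply Proposition 3 on $D_r$ with $K\equiv L_r$, $\tilde X=X_\varepsilon$, $\eta=C=0$, $B_x=\emptyset$ and $\sigma=t\,dx$. It gives $\mathbb Ee^{-tN}\le\mathbb Ee^{-t\,m_\varepsilon(D_r)}$ for all $t>0$. Since $u^s$ is a positive constant times $\int_0^\infty(1-e^{-tu})\,t^{-1-s}\,dt$, we get $\mathbb E[m_\varepsilon(D_r)^s]\le\mathbb E[N^s]$. This proves (6).

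*The case $\lambda^2>2d$.* Choose $s\in(2d/\lambda^2,1)$. Cover a compact set $T$ by $O(\varepsilon^{-d})$ balls of radius $\varepsilon$. By (6) and the subadditivity of $u\mapsto u^s$,
$$
\mathbb E[m_\varepsilon(T)^s]\le c\,\varepsilon^{(1-s)(s\lambda^2/2-d)}\longrightarrow0 .
$$
Hence $m=0$.

*The case $\lambda^2<2d$.* Choose $s\in(0,1)$ with $(1+s)\lambda^2<2d$. Let $T$ be compact with diameter at most $R$, and let $\varepsilon\le R$. Let $r$ range over the numbers $2^k\varepsilon\le2R$ with $k\ge0$. For $x,y\in T$, the least such $r$ with $r\ge|x-y|$ satisfies $|x-y|+\varepsilon\ge r/2$. So Lemma 4(a) gives
$$
e^{f_\varepsilon(x-y)}\le c\sum_rr^{-\lambda^2}\,\mathbf 1_{\{|x-y|\le r\}} .
$$
By (F2), extended to integrals through Riemann sums, and then by subadditivity and (6),
$$
\mathbb E[m_\varepsilon(T)^{1+s}]=\int_T\mathbb E\Big[\Big(\int_Te^{f_\varepsilon(x-y)}\,m_\varepsilon(dy)\Big)^{s}\Big]dx\le c\sum_rr^{\,s(d-(1+s)\lambda^2/2)} .
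$$
The exponent is positive, so this geometric sum is bounded uniformly in $\varepsilon$. Every compact set is covered by finitely many such $T$. Hence $(m_\varepsilon(\varphi))_{\varepsilon\le R}$ is uniformly integrable for every $\varphi\in C_c$, and both assertions follow. $\blacksquare$
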